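\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Szeg\H{o}'s Condition and Covariogram Realisability Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the correlation functions of stationary media on $\Z^d$ that have finitely many phases and positive entropy. They are exactly the normalised positive definite functions whose spectral density $f$ satisfies Szeg\H{o}'s condition $\sigma^2:=\exp\int\log f>0$, and $O(1/\sigma)$ phases are enough. Two phases, in any prescribed proportion, are enough once $\sigma$ exceeds a threshold smaller than one that does not depend on the dimension. A relative form of this criterion holds around every realisable short-range model with a nugget effect. This gives explicit sufficient conditions in the $S_2$ problem of materials science. They need no decay of correlations, and they allow spectral zeros and Bragg peaks. The proofs combine duality, noise shaping and vector balancing.
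\end{abstract}

{\it MSC2020 subject classification:} Primary 60D05; Secondary 60G10, 60G25

\section{Framework and main results}

\subsection{Introduction}

The $S_2$ problem of materials science asks which functions have the form
\[
S_2(y)=\P(x\in X,\ x+y\in X)
\]
for a stationary random set $X$. A digitised medium is a stationary $\{0,1\}$-valued field on $\Z^d$. If $\phi=S_2(0)$ is the volume fraction, the question is then whether
\begin{equation}\label{eq:S2}
\rho=\frac{S_2-\phi^2}{\phi(1-\phi)}
\end{equation}
is the correlation of such a field. The same question arises for a medium with several phases, described by a field with one real value per phase. If the values were unrestricted, positive definiteness would be the only condition.

The problem goes back to McMillan~\cite{McM} and Shepp~\cite{She}. Galerne and Lachi\`eze-Rey~\cite{GLR} proved that a function on $\R^d$ is the covariogram of a stationary random measurable set with finite specific perimeter if and only if it is Lipschitz at the origin and \emph{admissible}. Admissibility means that the function obeys every affine inequality valid for the local covariograms of deterministic sets. Other characterisations, which also involve infinitely many conditions, are given in~\cite{Qui,LM,EL,ELMM}. They do not say how to verify that a given function is admissible. That question belongs to the theory of the correlation polytope~\cite{DL}, and the explicit list of inequalities conjectured by Matheron is known to be incomplete~\cite{Lac}.

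Explicit sufficient conditions are scarce. One can recognise the covariance of a particular model, such as a mosaic or a Gaussian level set, and combine such models~\cite{JST}. There are also perturbative results, which require smallness in $\ell^1$ of the correlations~\cite{KLS} or of autoregression coefficients~\cite{Bou}. Spectra with prescribed zeros, which are sought in the design of hyperuniform materials, are usually approached numerically~\cite{CT}. For these spectra positive definiteness can fail badly as a criterion. Borichev, Sodin and Weiss~\cite{BSW} showed that a finitely valued stationary sequence with a gap in its spectrum is periodic, however short the gap.

We show that the relevant quantity is the Szeg\H{o} constant $\sigma$, the normalised error of linear prediction. For media with finitely many phases and positive entropy, the condition $\sigma>0$ is necessary and sufficient. Two phases suffice when $\sigma$ is close to one. More generally, they suffice near any short-range model with a nugget effect, if proximity is measured by a logarithmic integral of the spectra. In each case the covariance is realised exactly, at all lags.

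By duality, it is enough to produce a configuration of low energy for each pair potential. We take a plane wave at the frequency where the Fourier transform of the potential is smallest, and we round it while keeping the rounding noise away from the frequencies where that transform is large. This operation is known as noise shaping, and the role of the logarithmic integral in it is classical~\cite{GC}. The difficulty is that the feedback loop has to remain bounded, whereas the usual stability criterion~\cite{DD,Gun} requires an $\ell^1$ bound on the filter and Szeg\H{o}'s condition gives only an $\ell^2$ bound. We overcome this with a variant of the argument by which Guo, Fang and Lu~\cite{GFL} recently proved the Koml\'os conjecture, see also~\cite{Ban,KL}. For two phases the rounding must moreover be almost unbiased, with an error of the optimal order. This is the main technical step (Proposition~\ref{prop:round}).

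The next two subsections fix the notation and state the results. Section~\ref{sec:fields} relates fields to random sets, proves the necessary conditions and sets up the duality. Section~\ref{sec:round} constructs the filters and the rounding procedures. Section~\ref{sec:real} contains the proofs of the theorems and some consequences.

\subsection{Fields, spectral measures and entropy}

In this paper a \emph{field} is a stationary family $X=(X_n)_{n\in\Z^d}$ of random variables with values in a finite subset of $\R$. As in~\cite{GLR}, ergodicity is not required. We write $C_X(n)=\Cov(X_0,X_n)$, and $\rho_X=C_X/C_X(0)$ when $C_X(0)>0$. A field is \emph{binary} if its values lie in $\{0,1\}$, and its mean is then the volume fraction.

Let $\Lambda_N=\{0,\dots,N-1\}^d$. The entropy of a field is
\[
h(X)=\lim_{N\to\infty}N^{-d}H\big((X_n)_{n\in\Lambda_N}\big),
\]
where $H$ is the Shannon entropy. A binary field of volume fraction $\phi$ has entropy at most $H(\phi):=-\phi\log\phi-(1-\phi)\log(1-\phi)$.

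Let $dk$ be the uniform probability measure on $\T^d=(\R/2\pi\Z)^d$. A \emph{correlation function} is a real positive definite function $\rho$ on $\Z^d$ with $\rho(0)=1$. Equivalently, $\rho(n)=\int e^{\mathrm{i}k\cdot n}\mu(dk)$ for an even probability measure $\mu$ on $\T^d$, called the spectral measure. Write $\mu=f\,dk+\mu_s$ with $\mu_s$ singular. The \emph{Szeg\H{o} constant} $\sigma(\rho)\in[0,1]$ is defined by
\[
\sigma(\rho)^2=\exp\int_{\T^d}\log f\,dk .
\]

\begin{definition}[Realisable spectra]
Let $0<\phi<1$. A correlation function, or its spectral measure, is \emph{realisable at $\phi$} if it is the correlation of a binary field of volume fraction $\phi$. A density $f_0$ is \emph{strictly realisable at $\phi$} if $f_0=(1-\beta)f_1+\beta$, where $0<\beta\le1$, $f_1$ is continuous, and $f_1\,dk$ is realisable at $\phi$.
\end{definition}

Thus every binary model with summable correlations becomes strictly realisable after the addition of an arbitrarily small nugget effect.

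\subsection{Realisability under Szeg\H{o}'s condition}

Our first result is a complete characterisation.

\begin{theorem}[Finitely many phases]\label{thm:finite}
A correlation function $\rho$ on $\Z^d$ is the correlation of a field with positive entropy if and only if $\sigma=\sigma(\rho)>0$. In that case there is a centred integer-valued field $X$ such that
\[
C_X=\frac{16}{\sigma^2}\,\rho,\qquad |X_0|\le\frac{40}{\sigma},\qquad h(X)\ge\log2 .
\]
\end{theorem}

The order $1/\sigma$ is optimal among integer-valued fields with entropy at least $\log2$, by Proposition~\ref{prop:nec}(ii). The next two results concern the $S_2$ problem proper.

\begin{theorem}[Two phases]\label{thm:two}
For $0<\phi<1$ and $\eps>0$ there is $\sigma_0=\sigma_0(\phi,\eps)<1$ with the following property. In every dimension, every correlation function $\rho$ with $\sigma(\rho)\ge\sigma_0$ is the correlation of a binary field with volume fraction $\phi$ and entropy at least $H(\phi)-\eps$.
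\end{theorem}

Conversely, by Proposition~\ref{prop:nec}(iii), such a field has $\sigma^2\ge1-\eps/(2\phi(1-\phi))$. Hence correlation functions $\rho_j$ can be realised at $\phi$, for large $j$, with entropies tending to $H(\phi)$ if and only if $\sigma(\rho_j)\to1$.

The criterion is not confined to weakly correlated media.

\begin{theorem}[Two phases, general reference]\label{thm:rel}
Let $f_0$ be strictly realisable at $\phi$. There is $c>0$ such that every even probability measure $\mu=f\,dk+\mu_s$ on $\T^d$ satisfying
\begin{equation}\label{eq:rel}
\int_{\T^d}\log_+\frac{f_0}{f}\,dk\le c
\end{equation}
is realisable at $\phi$.
\end{theorem}

It follows that the spectrum of such a medium can be prescribed at will near the origin, subject only to Szeg\H{o}'s condition (Corollary~\ref{cor:design}). We also describe completely, up to bounded factors, the spectra of two-phase media with positive entropy (Corollary~\ref{cor:factor}). We do not characterise all two-phase covariances. The constants $1-\sigma_0$ and $c$ given by the proof are effective but extremely small.

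\section{Stationary fields and pixelized random sets}\label{sec:fields}

\subsection{Link with random measurable sets}

The specific covariogram of a stationary random measurable set $Y\subset\R^d$ is the function $y\mapsto\E\,\mathcal L^d(Y\cap(y+Y)\cap(0,1)^d)$, see~\cite{GLR}. For $S_2:\Z^d\to\R$, put
\[
\overline S_2(y)=\sum_{n\in\Z^d}S_2(n)\prod_{j=1}^d(1-|y_j-n_j|)_+,\qquad y\in\R^d .
\]

\begin{proposition}
There is a binary field with $\E X_0X_n=S_2(n)$ for all $n$ if and only if $\overline S_2$ is the specific covariogram of a stationary random measurable set. This set can then be chosen closed and of finite specific perimeter.
\end{proposition}

\begin{proof}
Let $U$ be an independent uniform point of $[0,1]^d$. Given $X$, the set $Y=U+\bigcup_{X_n=1}(n+[0,1]^d)$ is closed and stationary, with specific perimeter at most $d$. The indices of the cubes containing $y$ and $0$ differ by $n$ with probability $\prod_j(1-|y_j-n_j|)_+$, so $Y$ has covariogram $\overline S_2$.

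Conversely, given $Y$, take a jointly measurable representative~\cite[Proposition~1]{GLR} and put $X_n=\one_Y(U+n)$. The conditional law of $X$ depends only on the Lebesgue class of $Y$, and shifting $X$ amounts to translating $Y$. So $X$ is stationary, and $\E X_0X_n=\overline S_2(n)=S_2(n)$.
\end{proof}

Through \eqref{eq:S2}, Theorems~\ref{thm:two} and~\ref{thm:rel} therefore give explicit conditions under which $\overline S_2$ is admissible in the sense of~\cite{GLR}.

\subsection{Entropy and prediction}

Let $\prec$ be the lexicographic order on $\Z^d$, and let $\mathcal P$ be the $\sigma$-algebra generated by the $X_n$, $n\prec0$. We use two classical facts.
\begin{itemize}
\item The entropy is affine and upper semi-continuous on the stationary laws over a fixed finite alphabet, and $h(X)=H(X_0\mid\mathcal P)$, see~\cite[Chapter~15]{Geo}.
\item The squared $L^2$ distance from $X_0-\E X_0$ to the linear span of the $X_n-\E X_0$, $n\prec0$, equals $C_X(0)\sigma(\rho_X)^2$. This is the Helson--Lowdenslager form of Szeg\H{o}'s theorem~\cite{HL}.
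\end{itemize}

\begin{proposition}[Necessary conditions]\label{prop:nec}
Let $X$ be a field with $C_X(0)>0$, and let $\sigma=\sigma(\rho_X)$.
\begin{enumerate}
\item[(i)] If $h(X)>0$, then $\sigma>0$.
\item[(ii)] If $X$ is integer-valued and $h(X)\ge\log2$, then $C_X(0)\ge1/(7\sigma^2)$.
\item[(iii)] If $X$ is binary with mean $\phi$, then $2\phi(1-\phi)(1-\sigma^2)\le H(\phi)-h(X)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We have $C_X(0)\sigma^2\ge a:=\E\Var(X_0\mid\mathcal P)$. If $a=0$ then $h(X)=0$, which gives (i).

An integer-valued variable of variance $t$ has entropy at most $\frac12\log(2\pi e(t+\frac1{12}))$, as one sees by adding an independent uniform variable and comparing with a Gaussian. In case (ii), Jensen's inequality therefore gives $a\ge\frac2{\pi e}-\frac1{12}>\frac17$.

In case (iii), put $p=\E(X_0\mid\mathcal P)$. Then $a=\phi(1-\phi)-\E(p-\phi)^2$, and Pinsker's inequality gives $H(\phi)-\E H(p)\ge2\E(p-\phi)^2$.
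\end{proof}

\subsection{Reduction to an energy estimate}

Let $V$ be a continuous even real function on $\T^d$, with Fourier coefficients $\widehat V(n)$. For a finitely supported vector $a\in\R^{\Z^d}$, put
\[
\En_V(a)=\sum_{i,j}\widehat V(i-j)a_ia_j=\int V(k)\Big|\sum_ja_je^{\mathrm{i}k\cdot j}\Big|^2dk .
\]
If $V\ge0$, then $\|a\|_V=\En_V(a)^{1/2}$ is a seminorm. For $V=1$ it is the Euclidean norm, which we denote by $|a|$.

\begin{proposition}\label{prop:dual}
Let $\mathcal A\subset\R$ be finite, let $\phi,h_0\in\R$ and $v>0$, and let $\rho$ be a correlation function with spectral measure $\mu$. Suppose that for every non-constant even real trigonometric polynomial $V$ there are random vectors $X^N\in\mathcal A^{\Lambda_N}$, for infinitely many $N$, such that
\begin{gather}
\E\sum_{i\in\Lambda_N}(X^N_i-\phi)=o(N^d),\qquad H(X^N)\ge(h_0-o(1))N^d,\label{eq:mean}\\
\E\,\En_V(X^N-\phi)\le\Big(v\int V\,d\mu+o(1)\Big)N^d.\label{eq:energy}
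\end{gather}
Then there is an $\mathcal A$-valued field with mean $\phi$, covariance $v\rho$ and entropy at least $h_0$.
\end{proposition}

\begin{proof}
The laws of the $\mathcal A$-valued fields with mean $\phi$ and entropy at least $h_0$ form a compact convex set. Their covariances form a compact convex set $\mathcal C\subset\R^{\Z^d}$.

Given $V$, tile $\Z^d$ with independent copies of $X^N$ and translate by a uniform point of $\Lambda_N$. The resulting field $Y$ has mean $\phi+o(1)$ and entropy at least $N^{-d}H(X^N)$. Moreover
\[
\sum_n\widehat V(n)\,\E(Y_0-\phi)(Y_n-\phi)=N^{-d}\,\E\,\En_V(X^N-\phi)+O(1/N).
\]
A weak limit point thus provides $C\in\mathcal C$ with $\sum_n\widehat V(n)C(n)\le\sum_n\widehat V(n)v\rho(n)$.

If $v\rho$ were outside $\mathcal C$, the Hahn--Banach theorem would give a finitely supported even sequence $\widehat V$ separating it strictly from $\mathcal C$. After a small perturbation $V$ is non-constant, and this is a contradiction.
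\end{proof}

The vectors $X^N$ will be roundings of a random wave. Let $V\ge0$ be an even trigonometric polynomial vanishing at $k_0$. Let $\vartheta$ be uniform on $\{0,\frac\pi2,\pi,\frac{3\pi}2\}$, and put $\chi_i=\cos(k_0\cdot i+\vartheta)$ for $i\in\Lambda_N$. Since $\E\chi_i\chi_j=\frac12\cos(k_0\cdot(i-j))$, we have
\begin{equation}\label{eq:wave}
\E\chi_i=0,\qquad\E\chi_i^2=\tfrac12,\qquad\E\|\chi\|_V^2=\big(\tfrac12V(k_0)+o(1)\big)N^d=o(N^d).
\end{equation}

\section{Filtering and rounding}\label{sec:round}

\subsection{Triangular filters}

Fix $L\ge1$, put $q=L^d$, and let $N$ be a multiple of $L$. The sets $Ln+\Lambda_L$, $n\in\Z^d$, are called \emph{blocks} and are ordered lexicographically. Let $B_1,B_2,\dots$ be the blocks contained in $\Lambda_N$, in this order. The sites of $\Lambda_N$ are enumerated block after block.

A \emph{filter} is a family of vectors $g_i\in\R^{\Lambda_N}$, $i\in\Lambda_N$, such that $g_i$ is supported by the blocks that come strictly after the block of $i$. Denoting by $\one_i$ the canonical basis vectors, we put
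\[
w_i=\one_i+g_i,\qquad Ga=\sum_ia_iw_i .
\]
The operator $G$ is triangular with unit diagonal, hence invertible.

\begin{proposition}\label{prop:filter}
Let $W\ge1$ be continuous and even on $\T^d$, and let $D>\exp(q\int\log W\,dk)-1$. For each $N$ there are a filter and a family of blocks, called inner, covering all but $o(N^d)$ sites of $\Lambda_N$, with the following properties. Outside the inner blocks $g_i=0$. For each inner block $B$,
\begin{equation}\label{eq:filter1}
\sum_{i\in B}\big(|g_i|^2+\|w_i\|_{W-1}^2\big)\le D .
\end{equation}
Uniformly in $a\in\R^{\Lambda_N}$,
\begin{equation}\label{eq:filter2}
\|Ga\|_W\le\sqrt{1+D}\,|a|+o(N^{d/2})\max_i|a_i| .
\end{equation}
\end{proposition}

\begin{proof}
For a block $B$ and a finite set $F$ disjoint from $B$, let $\Delta(B,F)$ be the matrix of the quadratic form $a\mapsto\min_{g\in\R^F}\|a+g\|_W^2$ on $\R^B$. In the order of symmetric matrices, it is at least the identity $I$ and it decreases when $F$ grows. Let $F_r(B)$ be the union of the blocks of $\Z^d$ that come after $B$ and lie within distance $r$ of it. By translation invariance, $\Delta_r=\Delta(B,F_r(B))$ does not depend on $B$. As $r\to\infty$, it decreases to a matrix $\Delta_\infty\ge I$.

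Let $F(B)$ be the union of the blocks of $\Lambda_N$ that come after $B$, and let $T_N=(\widehat W(i-j))_{i,j\in\Lambda_N}$. Taking successive Schur complements gives
\[
\det T_N=\prod_{B\subset\Lambda_N}\det\Delta(B,F(B))\ge(\det\Delta_\infty)^{N^d/q}.
\]
By Szeg\H{o}'s limit theorem (see the Appendix), $\det\Delta_\infty\le\exp(q\int\log W)$. Since $\Delta_\infty\ge I$, it follows that $\tr(\Delta_\infty-I)\le\det\Delta_\infty-1<D$. Fix $r$ with $\tr(\Delta_r-I)\le D$, and call a block $B\subset\Lambda_N$ inner if $F_r(B)\subset\Lambda_N$.

For $i$ in an inner block $B$, let $-g_i$ be the $W$-orthogonal projection of $\one_i$ on $\R^{F(B)}$. The Gram matrix of $(w_i)_{i\in B}$ is $\Delta(B,F(B))\le\Delta_r\le(1+D)I$. Since $\|w_i\|_W^2=1+|g_i|^2+\|w_i\|_{W-1}^2$, taking the trace gives \eqref{eq:filter1}. Vectors $w_i$ from distinct inner blocks are $W$-orthogonal, so $\|Ga\|_W^2\le(1+D)|a|^2$ when $a$ is supported by the inner blocks. When $a$ is supported by the remaining $o(N^d)$ sites, $\|Ga\|_W^2=\|a\|_W^2\le(\max W)|a|^2$. This gives \eqref{eq:filter2}.
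\end{proof}

\subsection{A vector balancing strategy}

Let $Q=(-\ell,\ell)^M$, and define
\[
\psi(x)=\one_Q(x)\prod_{j=1}^M\ell^{-1/2}\cos\frac{\pi x_j}{2\ell},\qquad p=\psi^2 .
\]
Then $p$ is a centred probability density. The partial derivatives of $\psi$ are orthogonal in $L^2$, and each has norm $\pi/(2\ell)$. With the Cauchy--Schwarz inequality, this gives for all $u\in\R^M$
\begin{equation}\label{eq:shift}
\|\psi(\cdot+u)-\psi\|_{L^2}\le\frac{\pi|u|}{2\ell},\qquad\|p(\cdot+u)-p\|_{L^1}\le\frac{\pi|u|}{\ell}.
\end{equation}
These bounds do not depend on $M$.

The idea of the next proof is to lift and rearrange a density that is almost invariant under the given shifts. It comes from the recent work on the Koml\'os conjecture~\cite{GFL,KL}, which builds on~\cite{Ban}. We need a form of it that offers a whole interval of moves at each step, because in a feedback loop the available moves depend on the earlier ones.

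\begin{proposition}\label{prop:balance}
Let $0<\kappa\le1/5$, and let $u_1,\dots,u_n\in\R^M$ satisfy $\pi|u_i|/(2\ell)\le\kappa$. There are sets $K_0,\dots,K_n\subset\R^M$, with $0\in K_0$ and $K_n=Q$, such that for every $z\in K_{i-1}$ the following holds.
\begin{enumerate}
\item[(i)] There is a closed interval $I\subset(-1-\kappa,1+\kappa)$ of length one such that $z+su_i\in K_i$ for all $s\in I$.
\item[(ii)] If the $j$-th coordinates of $u_i,\dots,u_n$ all vanish, then $|z_j|<\ell$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $b=1+\kappa$. By descending induction we define bounded open convex sets $O_i\subset\R^M\times\R^{n-i}$ and probability densities $p_i$ vanishing outside $O_i$. Each $u_j$ is regarded as a vector of these spaces by adding zero coordinates. Start with $O_n=Q$ and $p_n=p$. Given $O_i$ and $p_i$, put
\[
O_{i-1}=\Big\{(x,\tau):\ 0<\tau<\mathcal L^1\{s\in(-b,b):x+su_i\in O_i\}\Big\}.
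\]
This set is open and convex, because it is the projection of the open convex set of triples $(x,\tau,s)$ such that $-b<s<s+\tau<b$ and both $x+su_i$ and $x+(s+\tau)u_i$ lie in $O_i$. Let $\tau\mapsto p_{i-1}(x,\tau)$, $\tau>0$, be the decreasing rearrangement of
\[
s\longmapsto\frac1{2b}\,p_i(x+su_i),\qquad s\in(-b,b).
\]
Then $p_{i-1}$ is a probability density vanishing outside $O_{i-1}$, and $x$ has the same mean under $p_{i-1}$ as under $p_i$. Rearrangement is a contraction in $L^1$. By induction and \eqref{eq:shift}, it follows that
\[
\|p_i(\cdot+su_j)-p_i\|_{L^1}\le2\kappa|s|\qquad\text{for all }i,j,s .
\]

The decreasing rearrangement $F^*$ of a function $F\ge0$ satisfies $\int\tau F^*(\tau)\,d\tau=\frac12\iint\min(F(s),F(s'))\,ds\,ds'$, since both sides equal $\frac12\int_0^\infty\mathcal L^1\{F>t\}^2dt$. The mean $\bar\tau_i$ of $\tau$ under $p_{i-1}$ therefore satisfies
\begin{align*}
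\bar\tau_i&=\frac1{4b}\int_{-b}^b\int_{-b}^b\int\min\big(p_i(x+su_i),p_i(x+s'u_i)\big)\,dx\,ds\,ds'\\
&\ge\frac1{4b}\int_{-b}^b\int_{-b}^b(1-\kappa|s-s'|)\,ds\,ds'=b-\frac23\kappa b^2\ge1,
\end{align*}
because $b^2\le3/2$.

Put $K_i=\{z\in\R^M:(z,\bar\tau_n,\dots,\bar\tau_{i+1})\in O_i\}$. The barycentre $(0,\bar\tau_n,\dots,\bar\tau_1)$ of $p_0$ lies in the convex set $O_0$, so $0\in K_0$. If $z\in K_{i-1}$, the interval $\{s\in(-b,b):z+su_i\in K_i\}$ has length greater than $\bar\tau_i$, which gives (i). Applying (i) repeatedly leads from $z$ to a point of $Q$, which gives (ii).
\end{proof}

We call $I$ a \emph{safe interval}.

\subsection{Binary rounding with small drift}

A binary vector is now generated block after block. We denote by $\F_t$ the $\sigma$-algebra generated by its values on $B_1\cup\dots\cup B_t$.

\begin{proposition}\label{prop:round}
Let $0<\delta\le1/2$. There are $D_0,C>0$, depending only on $q$ and $\delta$, with the following property. Let $0<D\le D_0$, and consider a filter with $|g_i|^2\le D$ for all $i$. For each $t$, let $\nu_t$ be a law on $\{0,1\}^{B_t}$ giving mass at least $\delta$ to every point, with mean $(m_i)_{i\in B_t}$.

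Then there is a random vector $X\in\{0,1\}^{\Lambda_N}$ satisfying the three estimates below. In them, $e=G^{-1}(X-m)$, the conditional law of $(X_i)_{i\in B_t}$ given $\F_{t-1}$ is $\nu_t'$, and for $i\in B_t$ we put $\bar e_i=\E(e_i\mid\F_{t-1})$ and $\zeta_i=\E(X_i\mid\F_{t-1})-m_i$.
\begin{align}
\E\,\bar e_i^{\,2}&\le CD,\label{eq:r1}\\
\E\|\nu_t'-\nu_t\|_{\ell^1}&\le CD+2\sum_{i\in B_t}\E|\zeta_i|,\label{eq:r2}\\
\Big|\sum_{i\in\Lambda_N}(X_i-m_i)\Big|&\le D^{-1/2}+N^{d/2}.\label{eq:r3}
\end{align}
\end{proposition}

\begin{proof}
Put $\ell=\delta/5$, $R=\lceil1/\ell\rceil$ and $\kappa=\pi\sqrt{2D}/(2\ell)$, and choose $D_0$ so that $\kappa\le\ell$. Let $\Sigma_i$ be the sum of the coordinates of $w_i$, so that $|\Sigma_i|\le1+\sqrt{DN^d}$. We work in $\R^M=\R^{\Lambda_N}\times\R$ with the vectors
\[
u_i=\Big(g_i,\ \frac{\sqrt D\,\Sigma_i}{1+\sqrt{DN^d}}\Big),\qquad|u_i|^2\le2D .
\]
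Proposition~\ref{prop:balance} applies to them.

The state of the feedback loop will be split into two parts. One follows safe intervals. The other is the barycentre of a random measure, which absorbs the centred part of the rounding error and evolves by a Markov kernel preserving $p$. Walks with a fixed invariant law have been used in discrepancy theory in~\cite{LSS,SV}. We need a kernel with small drift, given by the following lemma, which is proved afterwards.

\begin{lemma}\label{lem:kernel}
For $u\in\R^M$ there are measurable functions $r^+,r^-:Q\to[0,\frac12]$ with the following properties. The kernel that moves $x$ to $x\pm u$ with probability $r^\pm(x)$, and otherwise leaves it fixed, stays in $Q$ and preserves $p$. Moreover, with $r=\min(r^+,r^-)$,
\[
|r^+-r^-|\le\frac1{2R},\qquad\int(1-2r)^2p\le8R^3\Big(\frac{\pi|u|}{2\ell}\Big)^2 .
\]
\end{lemma}

Let $r_i^\pm$ and $r_i$ be the functions associated with $u=2qu_i$.

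\smallskip\noindent\textsl{Invariants.}
After $t$ blocks we shall have a point $z_t\in K_{qt}$ and a probability measure $\Pi_t$ on $Q$, both functions of the values of $X$ on these blocks, such that
\begin{equation}\label{eq:inv}
\sum_{i\in B_1\cup\dots\cup B_t}e_iu_i=z_t+\int x\,\Pi_t(dx),\qquad\E\,\Pi_t=p\,dx .
\end{equation}
We start with $z_0=0$ and $\Pi_0=p\,dx$. Suppose that $t-1$ blocks have been treated. For $i\in B_t$, let $y_i$ be the $i$-th coordinate of the sum in \eqref{eq:inv} at time $t-1$. The relation $X-m=Ge$ reads
\[
e_i=X_i-m_i-y_i,\qquad i\in B_t .
\]
By \eqref{eq:inv} and Proposition~\ref{prop:balance}(ii), $|y_i|<2\ell$. In particular $|e_i|\le2$. Put
\[
\bar r_i=\int r_i\,d\Pi_{t-1},\qquad c_i=2\int(r_i^+-r_i^-)\,d\Pi_{t-1}.
\]
Then $|c_i|\le\min(\ell,1-2\bar r_i)$. By Jensen's inequality, \eqref{eq:inv} and Lemma~\ref{lem:kernel},
\begin{equation}\label{eq:small}
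\E c_i^2\le\E(1-2\bar r_i)^2\le\int(1-2r_i)^2p\le CD .
\end{equation}

Given numbers $\lambda_i\in[-1,1]$, $i\in B_t$, to be chosen below, we let $\Pi_t$ be the image of $\Pi_{t-1}$ under the following kernel. Pick $i$ uniformly in $B_t$, move $x$ to $x\pm2qu_i$ with probability $r_i^\pm(x)\pm\lambda_ir_i(x)$, and otherwise leave $x$ fixed. This kernel stays in $Q$, and it shifts the barycentre by
\begin{equation}\label{eq:bar}
\sum_{i\in B_t}(c_i+4\lambda_i\bar r_i)u_i .
\end{equation}
It is affine in $\lambda$, and for $\lambda=0$ it is a deterministic kernel preserving $p$. So the second identity in \eqref{eq:inv} persists provided that $\E(\lambda_i\mid\F_{t-1})=0$.

Call the step \emph{regular} if $\bar r_i\ge1/4$ for all $i\in B_t$. By \eqref{eq:small} and Markov's inequality, the step is irregular with probability at most $CD$.

\smallskip\noindent\textsl{Regular steps.}
Every safe interval meets $[-\kappa,\kappa]$. So we can choose, successively and by a fixed rule, numbers $s_i\in[-\kappa,\kappa]$, $i\in B_t$, such that $z_t=z_{t-1}+\sum_{i\in B_t}s_iu_i$ lies in $K_{qt}$. Put $a_i=m_i+y_i+c_i+s_i$, so that $|a_i-m_i|\le4\ell$. Draw $(X_i)_{i\in B_t}$ from the law
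\begin{equation}\label{eq:tilt}
\nu_t'(\omega)=\nu_t(\omega)+2^{2-q}\sum_{i\in B_t}(a_i-m_i)\big(\omega_i-\tfrac12\big).
\end{equation}
The correction term has total mass zero and is at most $q2^{1-q}\cdot4\ell\le\delta$ in absolute value. Thus $\nu'_t$ is a probability measure, and its mean is $(a_i)$. Take $\lambda_i=(X_i-a_i)/(4\bar r_i)$. It lies in $[-1,1]$ and is conditionally centred. Since $e_i=(X_i-a_i)+c_i+s_i$, the first identity in \eqref{eq:inv} follows from \eqref{eq:bar}.

\smallskip\noindent\textsl{Irregular steps.}
Take $\lambda=0$ and put $a_i=m_i+y_i+c_i$. Since $m_i\in[\delta,1-\delta]$, we have $a_i\in[\kappa,1-\kappa]$. A safe interval contains a point of $\Z-a_i$, and the only such points in $(-1-\kappa,1+\kappa)$ are $-a_i$ and $1-a_i$. So we can choose, successively and by a fixed rule, values $X_i\in\{0,1\}$ such that $s_i=X_i-a_i$ lies in the current safe interval. Put $z_t=z_{t-1}+\sum_{i\in B_t}s_iu_i$. Since $e_i=c_i+s_i$, \eqref{eq:inv} holds again.

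\smallskip\noindent\textsl{Estimates.}
At a regular step $\bar e_i=c_i+s_i$, with $s_i^2\le\kappa^2\le CD$, and at an irregular step $|\bar e_i|\le2$. Together with \eqref{eq:small}, this gives \eqref{eq:r1}. At a regular step $\zeta_i=a_i-m_i$, so \eqref{eq:tilt} gives $\|\nu_t'-\nu_t\|_{\ell^1}\le2\sum_{i\in B_t}|\zeta_i|$, and \eqref{eq:r2} follows. Finally, $\sum_i(X_i-m_i)=\sum_ie_i\Sigma_i$. At the final time the last coordinate in \eqref{eq:inv} is at most $2\ell\le1$ in absolute value, which gives \eqref{eq:r3}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:kernel}]
Put
\[
a(x)=\min_{0\le j\le R}p(x+ju),\qquad w(x)=\frac1R\sum_{j=0}^{R-1}a(x-ju),
\]
so that $w(x)\le\min(p(x),p(x+u))$. For $x\in Q$, let $r^+(x)=w(x)/(2p(x))$ and $r^-(x)=w(x-u)/(2p(x))$. The kernel stays in $Q$ and is reversible with respect to $p$. We have $w(x)-w(x-u)=(a(x)-a(x-Ru))/R$, and both $a(x)$ and $a(x-Ru)$ lie in $[0,p(x)]$. This gives the first bound.

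Next, $2r(x)\ge\min_{|j|\le R}p(x+ju)/p(x)$. Since $1-t^2\le2(1-t)$, it follows that
\[
(1-2r(x))^2p(x)\le4\sum_{|j|\le R}\big(\psi(x)-\psi(x+ju)\big)^2 .
\]
Integrating and using \eqref{eq:shift} gives the second bound.
\end{proof}

\section{Realisability results}\label{sec:real}

\subsection{Media with finitely many phases}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
\textsl{Necessity:} This is Proposition~\ref{prop:nec}(i).

\smallskip\noindent\textsl{Sufficiency:}
We apply Proposition~\ref{prop:dual} with $\mathcal A=\Z\cap[-40/\sigma,40/\sigma]$, $\phi=0$, $v=16/\sigma^2$ and $h_0=\log2$. Let $V$ be non-constant and put $V_0=V-\min V$. Since $f>0$ almost everywhere, we may multiply $V$ by a positive constant so that $\int V_0\,d\mu=1$. For $W=1+V_0$, Jensen's inequality gives
\[
\sigma^2\exp\int\log W\,dk\le\int Wf\,dk\le2 .
\]
Take the filter of Proposition~\ref{prop:filter} with $L=1$ and $1+D=9/(4\sigma^2)$. The vectors $u_i=2g_i$ have norm at most $3/\sigma$, so Proposition~\ref{prop:balance} applies to them with $\ell=24/\sigma$ and $\kappa=1/5$. Let $\chi$ be the wave \eqref{eq:wave} associated with $V_0$. Put $m=0$ if $\min V\ge0$, and $m=12\chi/\sigma$ otherwise.

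Given $m$, we treat the sites in order. At site $i$, the current state is $z=\sum_{j\prec i}e_jg_j$. Let $I$ be a safe interval for it. The closed interval $m_i+z_i+2I$ contains two integers. Let $X_i$ be one of them, chosen by a fair coin, and put $e_i=X_i-m_i-z_i\in2I$. The new state $z+(e_i/2)u_i$ lies in the next set of Proposition~\ref{prop:balance}, so the construction continues. We obtain
\[
X-m=Ge,\qquad|e_i|\le\frac{12}5,\qquad|X_i|\le\frac{12}\sigma+\frac{24}\sigma+\frac{12}5\le\frac{40}\sigma,\qquad H(X)\ge N^d\log2 .
\]
By \eqref{eq:filter2},
\[
|X-m|^2+\|X-m\|_{V_0}^2=\|Ge\|_W^2\le\Big(\frac{18}{5\sigma}+o(1)\Big)^2N^d .
\]
Let $N$ be large. By \eqref{eq:wave} and the triangle inequality, $\E\|X\|_{V_0}^2\le vN^d$. In the same way, $\E|X|^2\le vN^d$ if $\min V\ge0$. If $\min V<0$, then $\E|X|^2\ge vN^d$, because $12/\sqrt2-18/5>4$. In both cases
\[
\E\,\En_V(X)=\E\|X\|_{V_0}^2+(\min V)\,\E|X|^2\le v(1+\min V)N^d=vN^d\int V\,d\mu .
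\]
Multiplying $X$ by an independent random sign makes it centred, preserves $\En_V(X)$ and does not decrease the entropy. So \eqref{eq:mean} and \eqref{eq:energy} hold.
\end{proof}

\subsection{Two-phase media}

With two phases the amplitude of the wave is limited, so a constant factor can no longer be lost in the energy of the noise. We therefore filter only the frequencies where $V$ is very large, and use Proposition~\ref{prop:round} to compute the remaining energy almost exactly.

\begin{proof}[Proof of Theorem~\ref{thm:rel}]
\textsl{Parameters.}
Write $f_0=(1-\beta)f_1+\beta$, and let $\rho_0$ be the corresponding correlation function. Let $Z$ be a binary field with mean $\phi$ and spectral measure $f_1\,dk$. Put $v=\phi(1-\phi)$, $F=\max f_0\ge1$ and $s=\sqrt{1-\beta}$. Fix
\[
0<\alpha\le\tfrac12(1-s)\min(\phi,1-\phi),\qquad\lambda=\frac{\alpha^2}{4vF}\in(0,1).
\]
Since $f_0$ is continuous, we can choose $L$ such that its Fej\'er mean satisfies
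\begin{equation}\label{eq:fejer}
f_{0,L}(k):=\sum_n\rho_0(n)e^{\mathrm{i}k\cdot n}\prod_{j=1}^d\Big(1-\frac{|n_j|}L\Big)_+\le f_0(k)+\frac{\alpha^2}{4v},\qquad k\in\T^d .
\end{equation}
Put $q=L^d$ and $\delta=\alpha^q$, and let $D_0$ be given by Proposition~\ref{prop:round}. Below, $C$ denotes constants depending only on $q$, $\alpha$ and $\beta$. Let $\eta>0$ satisfy $2q\eta\le\min(1,D_0)$. Its value will be fixed at the end. Put
\[
\Theta=\exp\frac2{\beta\eta},\qquad c=\frac\lambda{F\Theta}.
\]

Assume \eqref{eq:rel}. We apply Proposition~\ref{prop:dual} with $\mathcal A=\{0,1\}$ and $h_0=0$. For $x\in\{0,1\}$ we have $(x-\phi)^2=v+(1-2\phi)(x-\phi)$. So, under \eqref{eq:mean}, condition \eqref{eq:energy} is unaffected when a constant is added to $V$. It is also unaffected by positive scaling. We may thus assume that
\[
\min V=0,\qquad\int Vf\,dk=1 .
\]
Then $\int V\,d\mu\ge1$, and it suffices to obtain \eqref{eq:mean} and $\E\|X-\phi\|_V^2\le(v+o(1))N^d$. The level at which $V$ is cut is given by the next lemma, proved afterwards.

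\begin{lemma}\label{lem:level}
There is $\theta\in[1,\Theta]$ such that $U=\min(V,\theta)$ and $W=\max(V/\theta,1)$ satisfy
\[
\int\log W\,dk\le\frac\eta\theta,\qquad\int Uf_0\,dk\le1+\lambda .
\]
\end{lemma}

Note that $V=U+\theta(W-1)$, and that $|\widehat U(n)|\le\int U\,dk\le2/\beta$ for all $n$.

\smallskip\noindent\textsl{Construction.}
Take the filter of Proposition~\ref{prop:filter} for $W$, with $D=2q\eta/\theta$. This is allowed because $e^x-1<2x$ for $0<x\le1$. Let $\chi$ be the wave \eqref{eq:wave} associated with $V$. For each of the four values of $\vartheta$, define $\nu_t$ as follows. Sample $Z$ on $B_t$, then draw conditionally independent bits with means
\[
\phi+s(Z_i-\phi)+\alpha\chi_i\in[\alpha,1-\alpha],\qquad i\in B_t .
\]
This law gives mass at least $\delta$ to every point, and its mean is $m_i=\phi+\alpha\chi_i$. Its covariance equals $v\rho_0(i-j)$ for $i\ne j$, and $m_i(1-m_i)$ for $i=j$. Averaging over $\vartheta$,
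\begin{equation}\label{eq:cov}
\E\Cov_{\nu_t}(i,j)=v\rho_0(i-j)-\frac{\alpha^2}2\one_{\{i=j\}} .
\end{equation}
Conditionally on $\vartheta$, let $X$ be given by Proposition~\ref{prop:round}. From now on $\vartheta$ is included in every $\F_t$. By \eqref{eq:r3} and \eqref{eq:wave}, \eqref{eq:mean} holds.

\smallskip\noindent\textsl{Error terms.}
Put $\xi_i=X_i-\E(X_i\mid\F_{t-1})$ for $i\in B_t$. Then $|\xi_i|\le1$, and variables $\xi_i$ from distinct blocks are orthogonal. Since $X_i-e_i$ is $\F_{t-1}$-measurable, we have $e=\xi+\bar e$. Hence
\[
X-m=G\xi+G\bar e=\xi+\zeta,\qquad\zeta=\sum_i\xi_ig_i+G\bar e .
\]
By orthogonality, the Cauchy--Schwarz inequality within each block, and \eqref{eq:filter1},
\[
\E\Big|\sum_i\xi_ig_i\Big|^2+\E\|G\xi\|_{W-1}^2\le q\sum_i\big(|g_i|^2+\|w_i\|_{W-1}^2\big)\le(D+o(1))N^d .
\]
By \eqref{eq:filter2} and \eqref{eq:r1}, and because $|\bar e_i|\le2$,
\[
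\E|G\bar e|^2+\E\|G\bar e\|_{W-1}^2=\E\|G\bar e\|_W^2\le(CD+o(1))N^d .
\]
Therefore
\begin{equation}\label{eq:err}
\E|\zeta|^2+\E\|X-m\|_{W-1}^2\le(CD+o(1))N^d .
\end{equation}

\smallskip\noindent\textsl{Main term.}
By orthogonality again,
\[
\E\|\xi\|_U^2=\sum_t\sum_{i,j\in B_t}\widehat U(i-j)\,\E\Cov_{\nu_t'}(i,j).
\]
The covariances of $\nu_t'$ and $\nu_t$ differ entrywise by at most $3\|\nu_t'-\nu_t\|_{\ell^1}$. By \eqref{eq:r2}, \eqref{eq:err} and $D\le2q\eta\le1$,
\[
\sum_t\E\|\nu_t'-\nu_t\|_{\ell^1}\le(C\sqrt\eta+o(1))N^d .
\]
Using $|\widehat U|\le2/\beta$ and \eqref{eq:cov}, we get
\[
N^{-d}\,\E\|\xi\|_U^2\le\int U\Big(vf_{0,L}-\frac{\alpha^2}2\Big)dk+C\sqrt\eta+o(1).
\]
By \eqref{eq:fejer}, $vf_{0,L}-\alpha^2/2\le vf_0-\alpha^2/4\le v(1-\lambda)f_0$. Lemma~\ref{lem:level} now gives
\begin{equation}\label{eq:main}
N^{-d}\,\E\|\xi\|_U^2\le v(1-\lambda^2)+C\sqrt\eta+o(1).
\end{equation}

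\smallskip\noindent\textsl{Conclusion.}
Since $V=U+\theta(W-1)$ and $U\le\theta$,
\[
\|X-\phi\|_V\le\alpha\|\chi\|_V+\|\xi\|_U+\sqrt\theta\,\big(|\zeta|+\|X-m\|_{W-1}\big).
\]
We have $\theta D=2q\eta$, so \eqref{eq:wave}, \eqref{eq:err} and \eqref{eq:main} give
\[
\limsup_{N\to\infty}\big(N^{-d}\,\E\|X-\phi\|_V^2\big)^{1/2}\le\big(v(1-\lambda^2)+C\sqrt\eta\big)^{1/2}+C\sqrt\eta .
\]
Fix $\eta$ so that the right-hand side is at most $\sqrt v$. This choice, and hence $c$, depends on neither $V$ nor $\mu$. Proposition~\ref{prop:dual} concludes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:level}]
Put $J(\theta)=\int\log_+(V/\theta)\,dk$. Since $f_0\ge\beta$,
\[
\log_+\frac V\theta\le\log_+\frac{Vf}{\beta\theta}+\log_+\frac{f_0}f .
\]
We have $\int_0^\infty\log_+(x/\theta)\,d\theta=x$ for $x\ge0$. Hence
\[
\int_1^\Theta J(\theta)\,d\theta\le\frac1\beta+c\Theta\le\frac2\beta=\int_1^\Theta\frac\eta\theta\,d\theta,
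\]
and $J(\theta)\le\eta/\theta$ for some $\theta\in[1,\Theta]$. Next, $(f_0-f)_+\le f_0\log_+(f_0/f)$, so
\[
\int Uf_0\,dk\le\int Vf\,dk+\theta\int(f_0-f)_+\,dk\le1+\Theta Fc=1+\lambda.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Follow the previous proof with $f_0=1$, $\beta=1$ and $L=q=1$, taking $\alpha$ so small that also $\alpha^2\le\eps v/2$. No constant then depends on $d$. We bound the entropy of the vector $X$ constructed there. Relative entropy is at most the $\chi^2$-divergence, so for $x\in[0,1]$
\[
H(x)\ge H(\phi)+H'(\phi)(x-\phi)-\frac{(x-\phi)^2}v .
\]
By the chain rule, \eqref{eq:mean} and \eqref{eq:err},
\[
H(X)\ge H(X\mid\vartheta)=\sum_i\E H(\phi+\alpha\chi_i+\zeta_i)\ge\Big(H(\phi)-\frac{\alpha^2+C\eta}v-o(1)\Big)N^d .
\]
We may require in addition that $C\eta\le\eps v/2$. Proposition~\ref{prop:dual} then applies with $h_0=H(\phi)-\eps$, as soon as $\int\log_+(1/f)\,dk\le c$, where $c=c(\phi,\eps)$.

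Finally, $I=-\log\sigma(\rho)^2$ is the relative entropy of $dk$ with respect to $\mu$. By Pinsker's inequality,
\[
\int\log_+\frac1f\,dk=I+\int\log_+f\,dk\le I+\int(f-1)_+\,dk\le I+\sqrt{I/2}.
\]
This is at most $c$ when $\sigma(\rho)$ is close enough to one.
\end{proof}

\subsection{Spectra of two-phase media}

\begin{corollary}\label{cor:design}
Let $f_0$ be strictly realisable at $\phi$. Let $\nu$ be a finite even positive measure on $\T^d$ whose absolutely continuous part has a density $g$ with $\log g$ integrable. Let $A$ be a symmetric Borel set. If $\int_Adk+\nu(A)$ is small enough, then the probability measure equal to $\nu$ on $A$ and proportional to $f_0\,dk$ outside $A$ is realisable at $\phi$.
\end{corollary}

\begin{proof}
The constant of proportionality is at least $1-\nu(A)$. So the integral in \eqref{eq:rel} is at most $\int_A\log_+(f_0/g)\,dk-\log(1-\nu(A))$, which is small.
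\end{proof}

For instance, the spectral density can be made exactly equal to $|k|^a$ near the origin, for any $a>-d$, or to $\exp(-|k|^{-a})$, for any $0<a<d$. The rest of the spectrum is only multiplied by a constant close to one.

\begin{corollary}\label{cor:factor}
Let $0<\phi<1$, and let $\rho$ be a correlation function with spectral measure $\mu$. There is a binary field with volume fraction $\phi$ and positive entropy whose spectral measure lies between two positive multiples of $\mu$ if and only if $\sigma(\rho)>0$.
\end{corollary}

\begin{proof}
Necessity follows from Proposition~\ref{prop:nec}(i). Suppose that $\sigma(\rho)>0$. For $K\ge1$, put $f_K=\min(Kf,\max(f/K,1))$. This function lies between $f/K$ and $Kf$. It also lies between $1$ and $f$, and it tends to $1$ almost everywhere as $K\to\infty$. By dominated convergence, $\int f_K\,dk\to1$ and $\int\log f_K\,dk\to0$. So for large $K$, Theorem~\ref{thm:two} with $\eps=H(\phi)/2$ applies to the probability measure proportional to $f_K\,dk+\mu_s/K$.
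\end{proof}

\begin{remark}
In Theorem~\ref{thm:two}, the Szeg\H{o} constant cannot be replaced by strict positivity of $f$ together with smallness of $\sum_{n\ne0}\rho(n)^2$. Indeed, for $d=1$ the uniform density on the complement of a short symmetric arc is not realisable, by the theorem of~\cite{BSW} quoted in the introduction. The spectra realisable at $\phi$ form a closed set, so smooth positive densities close to this one are not realisable either. They can be taken arbitrarily close to $1$ in $L^2$.
\end{remark}

\begin{remark}
A threshold is unavoidable with two phases. For $d=1$ and $x=\sqrt2-1$, the autoregressive correlation of order two with $\rho(1)=x$ and $\rho(2)=2x-1$ has $\sigma^2=4x(1-x)/(1+x)=12-8\sqrt2$. Decreasing $\rho(2)$ slightly violates the triangle inequality $1-\rho(2)\le2(1-\rho(1))$, which every binary field satisfies. Hence $\sigma_0^2\ge12-8\sqrt2\approx0.686$. We do not know the best threshold, nor whether the realising field can be chosen ergodic when $\mu$ has no atoms.
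\end{remark}

\appendix

\section{Szeg\H{o}'s limit theorem}

We recall the proof of the classical fact used in Proposition~\ref{prop:filter}.

\begin{theorem}
Let $W\ge1$ be continuous and even on $\T^d$, and let $T_N(W)=(\widehat W(i-j))_{i,j\in\Lambda_N}$. Then $N^{-d}\log\det T_N(W)\to\int\log W\,dk$.
\end{theorem}

\begin{proof}
Let $j\ge1$. If $W$ is a trigonometric polynomial, the diagonal entries of $T_N(W)^j$ are bounded, and they equal $\int W^j\,dk$ except at $O(N^{d-1})$ sites. Hence $N^{-d}\tr T_N(W)^j\to\int W^j\,dk$. The map $W\mapsto T_N(W)$ is a contraction from the uniform norm to the operator norm, so this limit extends to continuous $W$. The eigenvalues of $T_N(W)$ lie in $[1,\max W]$, where the logarithm is a uniform limit of polynomials.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ban} W. Banaszczyk. Balancing vectors and Gaussian measures of $n$-dimensional convex bodies. \emph{Random Structures Algorithms} 12 (1998), 351--360.

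\bibitem{BSW} A. Borichev, M. Sodin and B. Weiss. Spectra of stationary processes on $\Z$. In \emph{50 Years with Hardy Spaces}, Birkh\"auser, 2018, 141--157.

\bibitem{Bou} P. Boufounos. Generating binary processes with all-pole spectra. In \emph{Proc. IEEE ICASSP}, 2007.

\bibitem{CT} D. Chen and S. Torquato. Designing disordered hyperuniform two-phase materials with novel physical properties. \emph{Acta Mater.} 142 (2018), 152--161.

\bibitem{DD} I. Daubechies and R. DeVore. Approximating a bandlimited function using very coarsely quantized data: a family of stable sigma-delta modulators of arbitrary order. \emph{Ann. of Math.} 158 (2003), 679--710.

\bibitem{DL} M. Deza and M. Laurent. \emph{Geometry of Cuts and Metrics}. Springer, 1997.

\bibitem{EL} X. Emery and C. Lantu\'ejoul. On the compatibility between the spatial moments and the codomain of a real random field. arXiv:2602.03740, 2026.

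\bibitem{ELMM} X. Emery, C. Lantu\'ejoul, N. Mery and M. Maleki. Towards a complete characterization of indicator variograms and madograms. arXiv:2601.19800, 2026.

\bibitem{GLR} B. Galerne and R. Lachi\`eze-Rey. Random measurable sets and covariogram realizability problems. \emph{Adv. Appl. Probab.} 47 (2015), 611--639.

\bibitem{Geo} H.-O. Georgii. \emph{Gibbs Measures and Phase Transitions}, 2nd edn. De Gruyter, 2011.

\bibitem{GC} M. Gerzon and P. Craven. Optimal noise shaping and dither of digital signals. 87th Convention of the Audio Engineering Society, 1989.

\bibitem{Gun} C. S. G\"unt\"urk. One-bit sigma-delta quantization with exponential accuracy. \emph{Comm. Pure Appl. Math.} 56 (2003), 1608--1630.

\bibitem{GFL} S. Guo, E. X. Fang and J. Lu. Vector balancing and directional total variation. Preprint, 2026.

\bibitem{HL} H. Helson and D. Lowdenslager. Prediction theory and Fourier series in several variables. \emph{Acta Math.} 99 (1958), 165--202.

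\bibitem{JST} Y. Jiao, F. H. Stillinger and S. Torquato. Modeling heterogeneous materials via two-point correlation functions: basic principles. \emph{Phys. Rev. E} 76 (2007), 031110.

\bibitem{KL} S. R. Karingula and S. Lovett. An elementary proof of the Koml\'os conjecture. Preprint, 2026.

\bibitem{KLS} T. Kuna, J. L. Lebowitz and E. R. Speer. Realizability of point processes. \emph{J. Stat. Phys.} 129 (2007), 417--439.

\bibitem{Lac} R. Lachi\`eze-Rey. The convex class of realisable unit covariances. arXiv:1301.4402, 2013.

\bibitem{LM} R. Lachi\`eze-Rey and I. Molchanov. Regularity conditions in the realisability problem with applications to point processes and random closed sets. \emph{Ann. Appl. Probab.} 25 (2015), 116--149.

\bibitem{LSS} Y. P. Liu, A. Sah and M. Sawhney. A Gaussian fixed point random walk. In \emph{Proc. ITCS}, 2022.

\bibitem{McM} B. McMillan. History of a problem. \emph{J. Soc. Indust. Appl. Math.} 3 (1955), 119--128.

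\bibitem{Qui} J. A. Quintanilla. Necessary and sufficient conditions for the two-point phase probability function of two-phase random media. \emph{Proc. R. Soc. A} 464 (2008), 1761--1779.

\bibitem{She} L. A. Shepp. On positive-definite functions associated with certain stochastic processes. Technical memorandum, Bell Laboratories, 1963.

\bibitem{SV} G. Smirnov and R. Vershynin. Discrepancy and Fisher information. Preprint, 2026.

\end{thebibliography}

\end{document}
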